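\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Dbcoh}{D^b_{\!\mathrm{coh}}}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\rdim}{rdim}
\DeclareMathOperator{\ddim}{ddim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{introA}{Theorem~\ref{thm: algebras}}
\newtheorem*{introB}{Theorem~\ref{thm: characterization}}
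\newtheorem*{introC}{Proposition~\ref{prop: triangular}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Rouquier and diagonal dimensions in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elagin and Lunts asked how Rouquier dimension and diagonal dimension vary in a family of smooth and proper dg algebras, and predicted that both are upper semicontinuous. We show that neither is. For instance, the derived category of $\mathbb{P}^n$ specializes to a smooth and proper category of dimension one. More generally, every constructible function with positive integer values on a Noetherian affine scheme is the dimension function, in both senses, of a family of finite-dimensional algebras of finite global dimension. Exactly one part of the prediction survives: in characteristic zero, a nonnegative constructible function comes from a family of smooth and proper dg algebras if and only if its zero locus is open.
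\end{abstract}

\maketitle

\section{Introduction}

The Rouquier dimension \cite{rouquier} of a triangulated category counts the cones needed to build all objects from a single one. The diagonal dimension \cite{ballard-favero, elagin-lunts} counts the cones needed to build the diagonal bimodule from an external product. For a smooth and proper dg algebra $A$ we denote these invariants of $\Perf(A)$ by $\rdim A$ and $\ddim A$.

The dimension of the fibers of a proper morphism of schemes can only go up under specialization, and one would like to know if the categorical dimensions behave in the same way. This is the last of the four test problems that Elagin and Lunts proposed for a notion of dimension \cite[Sec.~1]{elagin-lunts}: describe the dimension of the members of a family as a function on the base. They left the problem open for both invariants above, and stated the following as the expected answer.

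\begin{conjecture}[Elagin--Lunts]
\label{conj: semicontinuity}
Let $A$ be a smooth and proper dg algebra over a commutative ring $R$. Then the functions $s \mapsto \rdim A_s$ and $s \mapsto \ddim A_s$ on $\Spec R$ are upper semicontinuous.
\end{conjecture}

Several results point in this direction:
\begin{itemize}
\item finite representation type is an open condition on finite-dimensional algebras \cite{gabriel};
\item an algebra with a tame degeneration is tame \cite{geiss};
\item Serre dimensions are semicontinuous in smooth and proper families of ordinary algebras \cite{elagin-lunts};
\item Rouquier dimension is constant in families of smooth projective curves, and Orlov's conjecture predicts the same for varieties of any dimension \cite{orlov}.
\end{itemize}

We disprove the conjecture for both invariants. In fact, apart from the value zero, they can jump along any subvarieties, in either direction, and by any amount.

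\begin{introA}
Let $R$ be a Noetherian ring, and let $f\colon \Spec R \to \Z_{\geq 1}$ be a constructible function. Then there is an ordinary $R$-algebra $A$, homologically smooth and free of finite rank over $R$, such that $\rdim A_s = \ddim A_s = f(s)$ for every $s \in \Spec R$. The same equalities hold after any extension of the residue field.
\end{introA}

Here is the mechanism. An algebra with a full exceptional collection of length $n+1$ has dimension at most $n$, and Beilinson's algebra of $\P^n$ attains this bound. There are two opposite ways to regroup the diagonal bimodule into just two layers of external products. If the paths in the quiver compose freely, one uses projective modules. If all compositions vanish, one uses simple modules. The first condition is open and the second is closed, so large dimension occurs in between. We construct a single family containing all three kinds of algebras, in which the locus of dimension $n$ is a prescribed locally closed set. The simplest ingredient, contracting the multiplication on the radical to zero, is a classical degeneration; the flat deformation to path algebras is what allows arbitrary strata.

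The value zero is different, because categories of Rouquier dimension zero come from Dynkin quivers and cannot be deformed. Among constructible functions this is the only obstruction.

\begin{introB}
Let $R$ be a Noetherian $\Q$-algebra, and let $f\colon \Spec R \to \Z_{\geq 0}$ be a constructible function. The following are equivalent:
\begin{enumerate}
\item the set $f^{-1}(0)$ is open;
\item there is a family $A$ over $R$ with $\rdim A_s = \ddim A_s = f(s)$ for all $s$;
\item there is a family $A$ over $R$ with $\rdim A_s = f(s)$ for all $s$;
\item there is a family $A$ over $R$ with $\ddim A_s = f(s)$ for all $s$.
\end{enumerate}
If fibers are replaced by geometric fibers, the same holds for every Noetherian ring $R$.
\end{introB}

Here a family is a smooth and proper dg algebra. Although Dynkin quivers do not deform, they do degenerate, and nothing bounds the dimension of the limit even among ordinary algebras:

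\begin{introC}
Let $k$ be a field, $n \geq 1$ and $N = 4^n$. There is a family $A$ of ordinary algebras over $k[t]$ whose fibers at $t \neq 0$ are algebras of upper triangular $N \times N$ matrices, and hence have Rouquier dimension zero, while $\rdim A_0 = \ddim A_0 = n$.
\end{introC}

Section~\ref{sec: preliminaries} recalls the definitions and the estimates that we use. In Section~\ref{sec: deforming} we build families whose dimension jumps along one locally closed set. These are assembled in Section~\ref{sec: functions} to prove the results above. Appendix~\ref{sec: lifting} treats deformations of exceptional collections, which enter the proof that the zero locus is open.

\section{Preliminaries}
\label{sec: preliminaries}

Throughout, $R$ is a commutative Noetherian ring and $K$ is a field. Functors between derived categories are derived. An \emph{ordinary} algebra is a dg algebra concentrated in degree zero. A function on $\Spec R$ is \emph{constructible} if it takes finitely many values and its level sets are constructible.

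As in \cite{elagin-lunts}, a \emph{family} over $R$ is a dg $R$-algebra $A$ that is h-projective over $R$, \emph{proper} (perfect as a complex of $R$-modules) and \emph{smooth} (perfect as a module over $A^{\op} \otimes_R A$). For a homomorphism $x\colon R \to K$ we write $A_x = A \otimes_R K$. This is a smooth and proper dg algebra over $K$. For $s \in \Spec R$, the \emph{fiber} $A_s$ and the \emph{geometric fiber} $A_{\bar s}$ correspond to the residue field of $s$ and to its algebraic closure.

For an object $G$ of a triangulated category, let $\langle G \rangle_0$ consist of the summands of finite sums of shifts of $G$. For $n \geq 1$, let $\langle G \rangle_n$ consist of the summands of extensions of an object of $\langle G \rangle_0$ by an object of $\langle G \rangle_{n-1}$.

\begin{definition}[\cite{rouquier, ballard-favero, elagin-lunts}]
Let $A$ be a smooth and proper dg algebra over $K$. Its \emph{Rouquier dimension} $\rdim A$ is the least $n$ such that $\Perf(A) = \langle G \rangle_n$ for some $G$. Its \emph{diagonal dimension} $\ddim A$ is the least $n$ such that the bimodule $A$ lies in $\langle F \boxtimes G \rangle_n$ for some $F \in \Perf(A^{\op})$ and $G \in \Perf(A)$.
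\end{definition}

Both numbers are Morita invariants, and $\rdim A \leq \ddim A$ \cite{elagin-lunts}. For a finite product of algebras each of them is the maximum over the factors. We will also use that $\Perf$ commutes with filtered colimits of base rings \cite[Sec.~2]{toen-vaquie}: any finite collection of objects, morphisms, identities between morphisms and distinguished triangles is defined at some finite stage.

\begin{definition}
A dg $R$-algebra $A$ is \emph{directed} if $A = S \oplus J$, where $S = Re_0 \oplus \dots \oplus Re_m \cong R^{m+1}$ is spanned by closed orthogonal idempotents with sum $1$, and $J = \bigoplus_{i<j} e_i A e_j$, with each $e_iAe_j$ a bounded complex of free $R$-modules of finite rank. We call $J$ the \emph{radical} of $A$.
\end{definition}

A directed dg algebra is a family. Indeed, it is proper and h-projective by definition. Its normalized bar resolution over $S$ is filtered by the perfect bimodules $A \otimes_S J[1]^{\otimes_S p} \otimes_S A$, and these vanish for $p > m$, so it is smooth.

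The basic example is the \emph{Beilinson algebra} $B_n$. It has idempotents $e_0, \ldots, e_n$, the module $e_i B_n e_j$ consists of the homogeneous polynomials of degree $j-i$ in $n+1$ variables, and the product is the multiplication of polynomials. Over a field we have $\Perf(B_n) \simeq \Dbcoh(\P^n)$ \cite{beilinson}, and hence $\rdim B_n = n$ \cite{rouquier}.

The next two lemmas are standard. The first part of Lemma~\ref{lem: upper bounds} is the bimodule form of Rouquier's bound by the Loewy length \cite{rouquier}.

\begin{lemma}
\label{lem: upper bounds}
Let $A = S \oplus J$ be a directed dg algebra over $K$.
\begin{enumerate}
\item If $J^{n+1} = 0$, then $\ddim A \leq n$.
\item If $A$ is the path algebra of a quiver, then $\ddim A \leq 1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the filtration $A \supset J \supset \dots \supset J^{n+1} = 0$ by dg bimodules. Its $n+1$ quotients are finite-dimensional complexes over the semisimple algebra $S^{\op} \otimes S$, so they lie in $\langle S \boxtimes S \rangle_0$. Since $A$ is smooth, the finite-dimensional module $S$ is perfect on either side. This proves (1).

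For (2), write $A$ as the tensor algebra $T_S(W)$ of the bimodule $W$ spanned by the arrows, and use the exact sequence
\[
0 \to A \otimes_S W \otimes_S A \to A \otimes_S A \to A \to 0.
\]
Its first two terms lie in $\langle A \boxtimes A \rangle_0$.
\end{proof}

\begin{lemma}
\label{lem: retracts}
Let $B \to A \to B$ be homomorphisms of smooth and proper dg algebras over $K$ whose composition is the identity. Then $\rdim B \leq \rdim A$.
\end{lemma}
\begin{proof}
The exact functor $- \otimes_A B\colon \Perf(A) \to \Perf(B)$ sends $M \otimes_B A$ to $M$, so it is essentially surjective. It maps $\langle G \rangle_n$ into $\langle G \otimes_A B \rangle_n$.
\end{proof}

In this situation we call $B$ a \emph{retract} of $A$. The remaining statements of this section are needed only for the value zero. By a \emph{Dynkin quiver} we mean a disjoint union of quivers of types $A$, $D$ and $E$.

\begin{theorem}[\cite{hanihara}; see also \cite{amiot, elagin-lunts}]
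\label{thm: dimension zero}
Let $A$ be a smooth and proper dg algebra over an algebraically closed field $K$. Then $\rdim A = 0$ if and only if $\Perf(A)$ is equivalent, as a $K$-linear triangulated category, to $\Perf(KQ)$ for a Dynkin quiver $Q$.
\end{theorem}

Hanihara proves the ``only if'' part for any idempotent-complete algebraic triangulated category of the form $\langle G \rangle_0$ with finite-dimensional total $\operatorname{Ext}$-spaces. The ``if'' part holds over every field and follows from Gabriel's theorem; see, e.g., \cite[Sec.~2]{pirozhkov}.

\begin{lemma}
\label{lem: diagonal dimension zero}
Let $Q$ be a Dynkin quiver. Then $\ddim KQ = 0$ if and only if $Q$ has no arrows.
\end{lemma}
\begin{proof}
We may assume that $Q$ is connected. If it has no arrows, then $KQ = K$. Conversely, suppose that $\ddim KQ = 0$. The diagonal bimodule is indecomposable, so by the Krull--Schmidt theorem it is a summand of $F \boxtimes G$ with $F$ and $G$ indecomposable. Indecomposable objects for a Dynkin quiver are exceptional. Hence $F \boxtimes G$ is exceptional, and is isomorphic to the diagonal. It follows that the identity of $K_0(KQ)$ has rank one, so $Q$ has a single vertex.
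\end{proof}

\begin{lemma}
\label{lem: base change}
Let $A$ be a smooth and proper dg algebra over a perfect field $K$. Then $A$ and $A_{\overline K}$ have the same Rouquier dimension and the same diagonal dimension.
\end{lemma}
\begin{proof}
In this proof $L$ denotes a sufficiently large finite extension of $K$. Since it is separable, $L$ is a summand of $L \otimes_K L$ as an $L$-bimodule.

Suppose that $\Perf(A) = \langle G \rangle_n$. An object over $\overline K$ comes from an object $M$ over some $L$, and $M$ is a summand of $M \otimes_K L \in \langle G_L \rangle_n$. So $\rdim A_{\overline K} \leq n$.

Conversely, suppose that $\Perf(A_{\overline K}) = \langle G_{\overline K} \rangle_n$, where $G$ is defined over a finite extension $L_0$. For $M \in \Perf(A)$ we have $M_L \in \langle G \otimes_{L_0} L \rangle_n$ for some $L \supset L_0$. Restriction of scalars to $K$ turns $M_L$ and $G \otimes_{L_0} L$ into sums of copies of $M$ and $G$. Thus $M \in \langle G \rangle_n$.

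The inequality $\ddim A_{\overline K} \leq \ddim A$ follows by base change. Finally, if $\ddim A_{\overline K} \leq n$, then $A_L \in \langle F \otimes_L G \rangle_n$ for some $L$ and some perfect modules $F$ and $G$ defined over $L$. Restricting scalars, and using that $F \otimes_L G$ is a summand of $F \otimes_K G$, we get $\ddim A \leq n$.
\end{proof}

\section{Deforming the multiplication}
\label{sec: deforming}

Fix an integer $n \geq 1$, a vector $g = (g_1, \ldots, g_r) \in R^r$ and an element $h \in R$. Every constructible subset of $\Spec R$ is a finite union of sets of the form $\{ g = 0, \ h \neq 0 \}$, so our first goal is to make the dimension jump along such a set. For $x\colon R \to K$ we write $g(x) \in K^r$ and $h(x) \in K$ for the images of $g$ and $h$.

\begin{proposition}
\label{prop: one stratum}
There is an ordinary directed $R$-algebra $A$ with $n+1$ idempotents $e_0, \ldots, e_n$ such that for every $x\colon R \to K$
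\[
\rdim A_x = \ddim A_x =
\begin{cases}
n, & \text{if } g(x) = 0 \text{ and } h(x) \neq 0, \\
1, & \text{otherwise.}
\end{cases}
\]
\end{proposition}

\begin{remark}
By Lemma~\ref{lem: upper bounds}(1), a directed algebra with fewer vertices has dimension less than $n$.
\end{remark}

We first define the algebra and then describe its fibers. Write the Beilinson algebra over $R$ as $B_n = S \oplus J$, and put $V = R^r$. Consider the $S$-bimodule
\[
\widetilde J = \bigoplus_{p \geq 1} J^{\otimes_S p} \otimes_R V^{\otimes (p-1)}.
\]
The terms with $p > n$ vanish, so $\widetilde J$ is free of finite rank over $R$. We write its decomposable tensors as \emph{words}
\[
[a_1] \, v_1 \, [a_2] \, v_2 \cdots v_{p-1} \, [a_p]
\]
with \emph{letters} $a_i \in J$ and \emph{separators} $v_i \in V$, and call $p$ the \emph{length} of the word. Define a product on $\widetilde J$ by
\begin{equation}
\label{eq: product}
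(\alpha \, [a]) * ([b] \, \beta) \ = \ h \cdot \alpha \, [ab] \, \beta \ + \ \alpha \, [a] \, g \, [b] \, \beta,
\end{equation}
where $\alpha$ and $\beta$ are the remaining, possibly empty, parts of the two words. Informally, we insert $h+g$ between the factors, as in the classical construction of a homotope of an algebra.

\begin{lemma}
\label{lem: associativity}
The product \eqref{eq: product} makes $A = S \oplus \widetilde J$ into a directed $R$-algebra.
\end{lemma}
\begin{proof}
The formula defines a map of $S$-bimodules $\widetilde J \otimes_S \widetilde J \to \widetilde J$, and $e_i \widetilde J e_j = 0$ unless $i < j$. So we only have to check associativity for three words. If the middle word has length at least two, the two multiplications affect different letters and commute. If it is a single letter $[b]$, then both ways of multiplying $\alpha\,[a]$, $[b]$ and $[c]\,\gamma$ give
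\[
h^2 \cdot \alpha\,[abc]\,\gamma \ + \ h \cdot \alpha\,[ab]\,g\,[c]\,\gamma \ + \ h \cdot \alpha\,[a]\,g\,[bc]\,\gamma \ + \ \alpha\,[a]\,g\,[b]\,g\,[c]\,\gamma. \qedhere
\]
\end{proof}

\begin{lemma}
\label{lem: fibers}
Let $x\colon R \to K$ be a homomorphism to a field.
\begin{enumerate}
\item If $g(x) \neq 0$, then $A_x$ is the path algebra of a quiver.
\item If $g(x) = 0$ and $h(x) \neq 0$, then the Beilinson algebra $B_n$ over $K$ is a retract of $A_x$.
\item If $g(x) = 0$ and $h(x) = 0$, then the radical of $A_x$ has square zero.
\item In all cases $B_1 \times K^{n-1}$ is a retract of $A_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
The construction commutes with base change, so we may assume that $R = K$.

(1) Choose a decomposition $V = Kg \oplus V'$, and let $W \subset \widetilde J$ be spanned by the words all of whose separators lie in $V'$. In particular $W$ contains the words of length one. The space $\widetilde J$ is a direct sum of pieces indexed by the length and by the choice of $Kg$ or $V'$ for each separator. Cutting words at the separators $g$ shows that the map
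\[
\sigma\colon \bigoplus_{q \geq 1} W^{\otimes_S q} \to \widetilde J, \qquad w_1 \otimes \dots \otimes w_q \mapsto w_1 \, g \, w_2 \, g \cdots g \, w_q
\]
is bijective and preserves the total length. By \eqref{eq: product}, the product $w_1 * \dots * w_q$ equals $\sigma(w_1 \otimes \dots \otimes w_q)$ plus a combination of shorter words. Hence the algebra homomorphism $T_S(W) \to A$ is an isomorphism on the graded pieces of the finite filtration by length, and so it is an isomorphism.

(2) Now \eqref{eq: product} has only its first term. The words of length at least two span an ideal. The complementary subspace, spanned by $S$ and the words of length one, is a subalgebra. It is identified with $B_n$ by the map that is the identity on $S$ and sends $a \in J$ to $h^{-1}[a]$.

(3) Both terms of \eqref{eq: product} vanish.

(4) The space $e_0 \widetilde J e_1 = e_0 J e_1$ has dimension $n+1 \geq 2$. Write it as $U \oplus U'$ with $\dim U = 2$. Then $S \oplus U$ is a subalgebra isomorphic to $B_1 \times K^{n-1}$. A product of two elements of $\widetilde J$ has no component in $e_0 \widetilde J e_1$, so $U'$ and the other spaces $e_i \widetilde J e_j$ span a complementary ideal.
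\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: one stratum}]
Since $\rdim B_1 = 1$, Lemma~\ref{lem: fibers}(4) and Lemma~\ref{lem: retracts} give $\rdim A_x \geq 1$ for all $x$. In the cases (1) and (3) of Lemma~\ref{lem: fibers} we have $\ddim A_x \leq 1$ by Lemma~\ref{lem: upper bounds}. In the case (2) we have $\rdim A_x \geq n$ by Lemma~\ref{lem: retracts}, and $\ddim A_x \leq n$ because the $(n+1)$-st power of the radical vanishes. The inequality $\rdim \leq \ddim$ turns all these bounds into equalities.
\end{proof}

If we allow a differential, the radical can be made to disappear where $g \neq 0$.

\begin{proposition}
\label{prop: one stratum dg}
There is a directed dg $R$-algebra $C$ such that for every $x\colon R \to K$
\[
\rdim C_x = \ddim C_x =
\begin{cases}
0, & \text{if } g(x) \neq 0, \\
n, & \text{if } g(x) = 0 \text{ and } h(x) \neq 0, \\
1, & \text{if } g(x) = 0 \text{ and } h(x) = 0.
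\end{cases}
\]
\end{proposition}
\begin{proof}
Let $\Lambda$ be the Koszul dg algebra of $g$, that is, the exterior algebra over $R$ on generators $\xi_1, \ldots, \xi_r$ of degree $-1$ with $d\xi_i = g_i$. Put $C = S \oplus (J \otimes_R \Lambda)$, with the differential induced from $\Lambda$ and with the product
\[
(a \otimes u) * (b \otimes v) = h \cdot ab \otimes uv
\]
on the radical. This is a directed dg algebra.

If $g(x) \neq 0$, then $\Lambda_x$ is acyclic. So $C_x$ is quasi-isomorphic to $K^{n+1}$, and both dimensions vanish.

If $g(x) = 0$, then $C_x$ has zero differential and lives in nonpositive degrees, so its degree zero part is a retract. For $h(x) \neq 0$ this part is isomorphic to $B_n$, and the $(n+1)$-st power of the radical of $C_x$ is zero. For $h(x) = 0$ this part retracts onto $B_1 \times K^{n-1}$ as in Lemma~\ref{lem: fibers}(4), and the radical of $C_x$ has square zero. In both cases Lemmas~\ref{lem: upper bounds} and~\ref{lem: retracts} give the stated values.
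\end{proof}

\section{Dimension functions}
\label{sec: functions}

Taking a product of families replaces their dimension functions by the pointwise maximum. This lets us combine the strata.

\begin{theorem}
\label{thm: algebras}
Let $R$ be a Noetherian ring, and let $f\colon \Spec R \to \Z_{\geq 1}$ be a constructible function. Then there is an ordinary $R$-algebra $A$, homologically smooth and free of finite rank over $R$, such that $\rdim A_s = \ddim A_s = f(s)$ for every $s \in \Spec R$. The same equalities hold after any extension of the residue field.
\end{theorem}
\begin{proof}
Cover $\Spec R$ by finitely many sets $Z_\nu = \{ g^{(\nu)} = 0, \ h_\nu \neq 0 \}$ such that $f$ has a constant value $n_\nu$ on $Z_\nu$. Let $A^{(\nu)}$ be the algebra of Proposition~\ref{prop: one stratum} for the data $(n_\nu, g^{(\nu)}, h_\nu)$, and put $A = \prod_\nu A^{(\nu)}$. At a point $s$, the factors with $s \in Z_\nu$ have both dimensions equal to $f(s)$, and there is at least one such factor. The other factors have both dimensions equal to $1 \leq f(s)$.
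\end{proof}

The case with no separators already refutes the conjecture.

\begin{corollary}
Let $k$ be a field and $n \geq 2$. There is a family $A$ over $k[t]$ such that $\Perf(A_s) \simeq \Dbcoh(\P^n_{k(s)})$ for every $s \neq 0$, while $\rdim A_0 = \ddim A_0 = 1$. In particular, Conjecture~\ref{conj: semicontinuity} fails for both dimensions over every field.
\end{corollary}
\begin{proof}
Use the algebra of Section~\ref{sec: deforming} with $V = 0$ and $h = t$. It is $B_n$ with the product on the radical multiplied by $t$. For either dimension, the locus where it is less than $n$ is the origin, which is not open.
\end{proof}

We turn to the part of the conjecture that is true.

\begin{proposition}
\label{prop: zero locus}
For any family $A$ over $R$, the sets $\{ s : \rdim A_{\bar s} = 0 \}$ and $\{ s : \ddim A_{\bar s} = 0 \}$ are open in $\Spec R$.
\end{proposition}
\begin{proof}
Suppose that $\rdim A_{\bar s} = 0$, and let $Q$ be the Dynkin quiver given by Theorem~\ref{thm: dimension zero}. The derived category of $Q$ does not depend on the orientation \cite{happel}, and trees are bipartite. So we may assume that $Q$ has no paths of length two.

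The indecomposable projective representations of $Q$ give a full strong exceptional collection in $\Perf(A_{\bar s})$. By Proposition~\ref{prop: lifting} it extends over a smooth $R$-algebra $R'$, to a collection that is full, strong and exceptional in every fiber and has the same dimensions of $\operatorname{Hom}$-spaces. The image $U$ of $\Spec R'$ is an open neighborhood of $s$, and every geometric point of $U$ lifts to $\Spec R'$.

Thus for $u \in U$ the category $\Perf(A_{\bar u})$ has a full strong exceptional collection whose $\operatorname{Hom}$-spaces between distinct objects are counted by the arrows of $Q$. No two of these arrows are composable, so the endomorphism algebra of the collection is the path algebra of $Q$. Hence $A_{\bar u}$ is Morita equivalent to this path algebra for all $u \in U$, and $\rdim A_{\bar u} = 0$.

If $\ddim A_{\bar s} = 0$, then $\rdim A_{\bar s} = 0$, so the same argument applies. Now $Q$ has no arrows by Lemma~\ref{lem: diagonal dimension zero}, and therefore $\ddim A_{\bar u} = 0$ for all $u \in U$.
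\end{proof}

\begin{theorem}
\label{thm: characterization}
Let $R$ be a Noetherian $\Q$-algebra, and let $f\colon \Spec R \to \Z_{\geq 0}$ be a constructible function. The following are equivalent:
\begin{enumerate}
\item the set $f^{-1}(0)$ is open;
\item there is a family $A$ over $R$ with $\rdim A_s = \ddim A_s = f(s)$ for all $s$;
\item there is a family $A$ over $R$ with $\rdim A_s = f(s)$ for all $s$;
\item there is a family $A$ over $R$ with $\ddim A_s = f(s)$ for all $s$.
\end{enumerate}
If fibers are replaced by geometric fibers, the same holds for every Noetherian ring $R$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem: base change} it suffices to prove the version with geometric fibers. Clearly (2) implies (3) and (4), and each of these implies (1) by Proposition~\ref{prop: zero locus}.

Assume (1), so that $Y = \{ f \geq 1 \}$ is closed. Write $Y$ as a finite union of sets $Z_\nu = \{ g^{(\nu)} = 0, \ h_\nu \neq 0 \}$ on which $f$ has a constant value $n_\nu$. After appending equations of $Y$ to each vector $g^{(\nu)}$, we may assume that $\{ g^{(\nu)} = 0 \} \subset Y$. Let $C^{(\nu)}$ be the dg algebra of Proposition~\ref{prop: one stratum dg} for the data $(n_\nu, g^{(\nu)}, h_\nu)$, and put $A = R \times \prod_\nu C^{(\nu)}$.

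Outside $Y$ both dimensions vanish for all factors. At a point $s \in Y$ they equal $f(s)$ for the factors with $s \in Z_\nu$, and they are at most $1 \leq f(s)$ for the others. This proves (2).
\end{proof}

The last proof used differentials to pass from dimension zero to dimension $n$. On a line this jump can be achieved without them.

\begin{proposition}
\label{prop: triangular}
Let $k$ be a field, $n \geq 1$ and $N = 4^n$. There is a family $A$ of ordinary algebras over $k[t]$ whose fibers at $t \neq 0$ are algebras of upper triangular $N \times N$ matrices, and hence have Rouquier dimension zero, while $\rdim A_0 = \ddim A_0 = n$.
\end{proposition}
\begin{proof}
Let $P_1 = \{a, a', b, b'\}$ be the poset in which $a$ and $a'$ both lie below $b$ and $b'$, with no other relations. Let $P = P_1^n$ with the product order $\prec$. It has $N$ elements, and a strictly increasing chain in $P$ has at most $n$ steps.

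We first check that the incidence algebra $kP = (kP_1)^{\otimes n}$ has Rouquier dimension at least $n$. To a representation $\phi, \psi\colon M \to M'$ of the Kronecker quiver attach the following representation of $P_1$. Put $M$ at $a, a', b$ and $M'$ at $b'$, and use the identity maps into $b$ and the maps $\phi, \psi$ into $b'$. The standard two-term complexes computing $\operatorname{Ext}$ for the two quivers differ by an acyclic complex coming from the two identity arrows. So this exact functor is fully faithful on derived categories.

By the K\"unneth formula its $n$-th tensor power embeds $\Dbcoh((\P^1)^n) \simeq \Perf(B_1^{\otimes n})$ into $\Perf(kP)$. The embedding has an adjoint because both algebras are smooth and proper, and the adjoint is essentially surjective. The Rouquier dimension of a variety is at least its dimension \cite{rouquier}, so $\rdim kP \geq n$.

Number the elements of $P$ by $1, \ldots, N$ so that $i \prec j$ implies $i < j$. For $i \leq j$ set
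\[
w(i,j) =
\begin{cases}
0, & \text{if } i = j \text{ or } i \prec j, \\
N - (j-i), & \text{otherwise.}
\end{cases}
\]
For $i < j < l$ we claim that $w(i,j) + w(j,l) \geq w(i,l)$, with equality if and only if $i \prec j \prec l$. Indeed, if $i \prec j \prec l$, then both sides vanish. Otherwise one of the two nonnegative terms on the left is strictly greater than $N - (l-i)$, which is at least $w(i,l)$.

It follows that the matrices $e_{ij} = t^{w(i,j)} E_{ij}$ for $i \leq j$, where $E_{ij}$ are the matrix units, form a basis of a directed $k[t]$-subalgebra $A$ of the matrix algebra. After inverting $t$ it becomes the algebra of all upper triangular matrices, which is a path algebra of type $A_N$.

In $A_0$, the product $e_{ij}e_{jl}$ for $i<j<l$ equals $e_{il}$ if $i \prec j \prec l$, and vanishes otherwise. So the $(n+1)$-st power of the radical is zero, and $\ddim A_0 \leq n$. The elements $e_{ij}$ with $w(i,j) = 0$ span a copy of $kP$, and the others span an ideal. By Lemma~\ref{lem: retracts} we get $\rdim A_0 \geq n$.
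\end{proof}

Theorem~\ref{thm: characterization} concerns constructible functions, and we do not claim that the dimension functions of every family are constructible. For diagonal dimension one half of that statement is easy: Conjecture~\ref{conj: semicontinuity} becomes true in the constructible topology.

\begin{proposition}
Let $A$ be a family over $R$, and let $s \in \Spec R$. Then $\ddim A_u \leq \ddim A_s$ for all $u$ in a dense open subset of the closure of $s$.
\end{proposition}
\begin{proof}
We may assume that $R$ is a domain with generic point $s$. A relation $A_s \in \langle F \boxtimes G \rangle_n$ is witnessed by finitely many objects, triangles and splittings. They are all defined over $R[h^{-1}]$ for some $h \neq 0$, and can then be restricted to any point $u$ with $h(u) \neq 0$.
\end{proof}

This argument does not apply to Rouquier dimension, where a bound involves infinitely many objects. Note also that our families are noncommutative in an essential way, and are consistent with Orlov's conjecture for varieties.

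\appendix
\section{Lifting exceptional collections}
\label{sec: lifting}

Exceptional collections are known to extend in smooth proper families of varieties \cite{hu, belmans-okawa-ricolfi}. We need the analogue for dg algebras, and deduce it here from a theorem of To\"en and Vaqui\'e.

\begin{theorem}[{\cite[Th.~3.6, Cor.~3.17]{toen-vaquie}}]
\label{thm: moduli}
Let $A$ be a smooth and proper dg algebra over $R$. The derived stack $\mM$ of perfect $A$-modules is locally geometric and locally of finite presentation over $R$. Its tangent complex at a module $E$ is $\RHom(E,E)[1]$.
\end{theorem}

Recall that objects $E_1, \ldots, E_m$ form an \emph{exceptional collection} if $\RHom(E_i,E_i) = K$ and $\RHom(E_j,E_i) = 0$ for $j > i$. The collection is \emph{strong} if all complexes $\RHom(E_i,E_j)$ are concentrated in degree zero, and \emph{full} if it generates the category.

\begin{proposition}
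\label{prop: lifting}
Let $A$ be a family over $R$, let $x\colon R \to K$ be a homomorphism to an algebraically closed field, and let $E_1, \ldots, E_m$ be a full strong exceptional collection in $\Perf(A_x)$. Then $x$ factors through a smooth $R$-algebra $R'$ for which there are objects $\mE_1, \ldots, \mE_m \in \Perf(A \otimes_R R')$ with the following property. For every homomorphism $y$ from $R'$ to a field, the objects $\mE_{i,y}$ form a full strong exceptional collection, and
\[
\dim \operatorname{Hom}(\mE_{i,y}, \mE_{j,y}) = \dim \operatorname{Hom}(E_i,E_j).
\]
\end{proposition}
\begin{proof}
Since $K$ is algebraically closed, the point $E_i \in \mM(K)$ lifts to a derived affine scheme $U_i$ with a smooth morphism to $\mM$. At this point the tangent complex of $\mM$ over $R$ is $K[1]$ by Theorem~\ref{thm: moduli}, and the relative tangent complex of $U_i \to \mM$ lies in nonpositive degrees. So the tangent complex of $U_i$ over $R$ lies in nonpositive degrees. It also lies in nonnegative degrees, because $U_i$ is a derived scheme. As $U_i$ is locally of finite presentation, after shrinking it is smooth over $R$, and in particular it is an ordinary scheme.

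Let $\Spec R'$ be the product of the schemes $U_i$ over $R$. It has a $K$-point $x'$ over $x$, and it carries objects $\mE_i$ with $\mE_{i,x'} \simeq E_i$.

The complexes $\RHom(\mE_i,\mE_j)$ are perfect over $R'$ and commute with base change. Their fibers at $x'$ are concentrated in degree zero. After shrinking $\Spec R'$ around $x'$, they are therefore free modules in degree zero. Hence the collection is strong and exceptional in every fiber, with the stated dimensions.

For fullness, put $X_m = A \otimes_R R'$ and define successively
\[
X_{i-1} = \Cone\bigl( \RHom(\mE_i, X_i) \otimes_{R'} \mE_i \to X_i \bigr), \qquad i = m, \ldots, 1.
\]
The fiber of $X_0$ at $x'$ is right orthogonal to all the objects $E_i$, so it is zero. Since $X_0$ is perfect as a complex of $R'$-modules, it vanishes after one more shrinking. Then the free module $X_m$ lies in the subcategory generated by the objects $\mE_i$, and the same is true in every fiber.
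\end{proof}

\end{document}
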